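# Uniqueness and asymptotics of nodal radial solutions of the Emden–Fowler equation on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the regular radial solutions of $\Delta u+\lambda u+|u|^{p-1}u=0$ on $\mathbb H^n$ for every subcritical $p$. The number of zeros is a nondecreasing function of $|u(0)|$, and it jumps by one exactly at the fast-decaying solutions. For each $k$ there is, up to sign, exactly one fast-decaying solution with $k$ zeros, and it is radially nondegenerate. For $n\ge3$ this holds for all $\lambda\le 2(n-1)^2(p+1)/(p+3)^2$, a threshold above the conformal value $n(n-2)/4$. For $n=2,3$ it also holds for all $\lambda\ge0$ up to and including the bottom of the spectrum. We also find the exact growth of the central values as $k\to\infty$. For $\lambda=0$ these results answer questions of Bonforte, Gazzola, Grillo and Vázquez.

## 1. Introduction

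Let $n\ge2$, $p>1$ and $(n-2)p<n+2$. Put
$$\rho=\frac{n-1}2,\qquad \beta=\frac{(n-1)(p-1)}{p+3}\in(0,1),\qquad h(r)=2\rho\coth r .$$
Radial solutions of $\Delta u+\lambda u+|u|^{p-1}u=0$ on $\mathbb H^n$ solve
$$u''+hu'+\lambda u+|u|^{p-1}u=0. \tag{1}$$
For $\alpha>0$ let $u_\alpha$ be the solution with $u(0)=\alpha$ and $u'(0)=0$. Let $Z(\alpha)$ be its number of zeros and $r_k(\alpha)$ its $k$-th zero. The function $v_\alpha=\partial_\alpha u_\alpha$ solves
$$v''+hv'+(\lambda+p|u_\alpha|^{p-1})v=0,\qquad v(0)=1,\quad v'(0)=0 .$$

If $\lambda>\rho^2$, every solution has infinitely many zeros by Sturm comparison. We therefore assume $\lambda\le\rho^2$ and put $\mu=\sqrt{\rho^2-\lambda}$. We call a function **fast** if it is $O(e^{-(\rho+\mu)r})$ as $r\to\infty$. For $\lambda<\rho^2$, $u_\alpha$ is fast exactly when $u_\alpha\in H^1(\mathbb H^n)$, by Lemmas 3 and 5 below.

### Known results

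Mancini and Sandeep [9] proved existence of a positive finite-energy solution. They proved its uniqueness for $n\ge3$, and for $n=2$ when $\lambda\le2(p+1)/(p+3)^2$. Bandle and Kabeya [2] studied general positive radial solutions. Bhakta and Sandeep [3] found infinitely many sign-changing radial solutions of finite energy.

For $\lambda=0$, Bonforte, Gazzola, Grillo and Vázquez [4, Theorems 2.3 and 2.4] showed that the ground state separates positive from sign-changing solutions, that $Z$ is finite, and that $Z$ takes every value. In [4, Section 3] they asked three questions:

- Is $Z$ nondecreasing?
- Do the solutions at the levels $\alpha_k$ where $Z$ jumps have finite energy?
- How does $\alpha_k$ behave as $k\to\infty$?

Hasegawa [7] later studied the sign and decay of radial solutions of a weighted version of this equation, and proved existence of fast sign-changing solutions.

In $\mathbb R^n$, uniqueness with a prescribed number of zeros was proved by Yanagida [11] for $\Delta u+K(|x|)|u|^{p-1}u=0$ with $rK'/K$ nonincreasing. Tang [10] proved it for $\Delta u-u+|u|^{p-1}u=0$, $n\ge3$. Very recently Badalucco [1] extended Tang's method to a class of manifolds. After scaling, his theorem gives uniqueness of the $k$-node bound state on $\mathbb H^n$ for $n\ge3$ and $\lambda<0$. To my knowledge this is the best previous result on $\mathbb H^n$. It does not include the equation of [4].

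### Results

Set
$$\lambda_*=\rho^2-\frac{\beta^2}4=\frac{2(n-1)^2(p+1)}{(p+3)^2}>\frac{n(n-2)}4 .$$

**Theorem 1.** *Assume one of the following:*

- **(A)** *$n\ge3$ and $\lambda\le\lambda_*$;*
- **(B)** *$n\in\{2,3\}$ and $0\le\lambda\le\rho^2$.*

*Then there are numbers $0=\alpha_{-1}<\alpha_0<\alpha_1<\cdots\to\infty$ such that the following hold for every $k\ge0$.*

1. *$Z(\alpha)=k$ if and only if $\alpha_{k-1}<\alpha\le\alpha_k$.*
2. *Up to sign, $u_{\alpha_k}$ is the unique fast radial solution with exactly $k$ zeros. It is radially nondegenerate, that is, $v_{\alpha_k}$ is not fast.*
3. *If $\alpha_{k-1}<\alpha<\alpha_k$, then $u=u_\alpha$ satisfies, as $r\to\infty$,*
$$\begin{aligned}
&|u|\to|\lambda|^{1/(p-1)} &&(\lambda<0),\\
&|u|^{1-p}=\tfrac{p-1}{n-1}\,r+\tfrac{p}{(n-1)^2}\log r+c_0+o(1) &&(\lambda=0),\\
&|u|\sim c\,e^{-(\rho-\mu)r} &&(0<\lambda<\rho^2),\\
&|u|\sim c\,re^{-\rho r} &&(\lambda=\rho^2),
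\end{aligned}\tag{2}$$
*with constants $c>0$ and $c_0\in\mathbb R$ depending on $\alpha$.*
4. *The map $r_{k+1}:(\alpha_k,\infty)\to(0,\infty)$ is a $C^1$ bijection with negative derivative. Hence every geodesic ball carries, up to sign, exactly one radial Dirichlet solution with $k$ interior zeros.*

For the second theorem, let $\mathcal U$ be the Euclidean Lane–Emden function:
$$\mathcal U''+\frac{n-1}s\,\mathcal U'+|\mathcal U|^{p-1}\mathcal U=0,\qquad \mathcal U(0)=1,\quad \mathcal U'(0)=0.$$
Denote its zeros by $s_1<s_2<\cdots$, and put
$$\kappa=\frac{(p-1)(1-\beta)}2,\qquad L=\int_0^\infty\frac{dr}{\sinh^\beta r}=\frac{\Gamma(\frac\beta2)\Gamma(\frac{1-\beta}2)}{2\sqrt\pi}.$$

**Theorem 2.** *The limit $\ell=\lim_{k\to\infty}\frac{s_k^{1-\beta}}{(1-\beta)k}$ exists in $(0,\infty)$. For all $n\ge2$ and all $\lambda\le\rho^2$,*
$$Z(\alpha)\sim\frac L\ell\,\alpha^\kappa\qquad(\alpha\to\infty).$$
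*In particular, under (A) or (B),*
$$\alpha_k\sim\Big(\frac{\ell k}{L}\Big)^{\frac{2(p+3)}{(p-1)(n+2-(n-2)p)}}\qquad(k\to\infty).$$

The new results are the uniqueness, nondegeneracy and monotonicity statements for nodal solutions when $\lambda\ge0$, and Theorem 2. Together they answer the three questions above.

On $\mathbb H^3$, Theorem 1 covers the optimal range $\lambda\le1$. On $\mathbb H^2$, even the case $k=0$ goes beyond the range of [9]. Theorem 1 leaves two cases open: $n=2$ with $\lambda<0$, and $n\ge4$ with $\lambda$ in $(\lambda_*,\rho^2]$, an interval of length less than $1/4$.

The main new tool is Proposition 8. It writes the linearized equation as a cooperative system whose coefficients stay regular at the zeros and critical points of the solution. This replaces the induction over nodal intervals in [1, 10], and gives a short proof for $\lambda<0$ as well. The use of $v_\alpha$ follows Coffman [5]. The change of variables and the energy $J$ in Section 3 come from Kwong and Li [8] and were used on $\mathbb H^n$ in [9]. Case (B) rests on a monotonicity condition of Yanagida's type.

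## 2. Behaviour at infinity

This section uses neither (A) nor (B). Let
$$F(s)=\frac\lambda2s^2+\frac{|s|^{p+1}}{p+1},\qquad E=\frac12u'^2+F(u).$$
Along solutions of (1), $E'=-hu'^2$. Thus solutions are global, and $u,u'$ are bounded. The zeros of a nontrivial solution are simple, and $E>0$ at and before each zero.

**Lemma 3.** *Let $X\not\equiv0$ solve $X''+hX'+(\lambda+g)X=0$, with $g$ continuous.*

*(a) Let $R>0$, $R\ge r_0+1$ and $\sigma_{r_0}(r)=\rho-\frac1{2(r-r_0)}$. Suppose that $g<\mu^2+\frac1{4(r-r_0)^2}$ on $[R,R']$. If $X(R)=0$, or if $-X'/X<\sigma_{r_0}$ at $R$, then $X\ne0$ and $-X'/X<\sigma_{r_0}$ on $(R,R']$.*

*(b) Suppose that $g$ decays exponentially. Then one of the following holds, with $c\neq0$ and $\delta>0$:*

- *$X\sim ce^{-(\rho+\mu)r}$ and $-X'/X=\rho+\mu+O(e^{-\delta r})$;*
- *$X\sim ce^{-(\rho-\mu)r}$ if $\mu>0$, or $X\sim cre^{-\rho r}$ if $\mu=0$.*

*Proof.* (a) The function $\omega=-X'/X$ satisfies
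$$\omega'=\omega^2-h\omega+\lambda+g. \tag{3}$$
Just to the right of $R$ we have $\omega<\sigma_{r_0}$. Since $h>2\rho$ and $\sigma_{r_0}\ge0$, at a first point of contact we would have
$$\omega'\le\frac1{4(r-r_0)^2}-\mu^2+g<\sigma_{r_0}',$$
which is impossible. Also $X$ cannot vanish, since $\omega\to+\infty$ just before a zero.

(b) The function $W=X\sinh^\rho r$ solves $W''=(\mu^2+O(e^{-\delta r}))W$ for some $\delta>0$. The claim is the standard asymptotic integration of this equation [6, Ch. XI, §9]. ∎

Write $\sigma=\sigma_0=\rho-\frac1{2r}$. Integrating $-X'/X\ge\sigma$ gives $X=O(r^{1/2}e^{-\rho r})$. Hence:
$$\text{if } |X|\,r^{-1/2}e^{\rho r}\to\infty,\text{ then } -X'/X<\sigma\text{ at arbitrarily large points.} \tag{4}$$
This applies to the second alternative of Lemma 3(b).

Let $\varphi$ solve $\varphi''+h\varphi'+\lambda\varphi=0$ with $\varphi(0)=1$ and $\varphi'(0)=0$. Lemma 3(a), with $r_0=-2$ and $R$ small, gives $\varphi\ge c(r+2)^{1/2}e^{-\rho r}$. So $\varphi$ is positive and not fast.

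**Lemma 4.** *Let $u\not\equiv0$ solve (1) on $[R,\infty)$, with $R\ge1$ and $|u(R)|+|u'(R)|\le K$. Then the number of zeros of $u$ in $[R,\infty)$ is bounded in terms of $K,n,p,\lambda$ only. If $\lambda>0$, then also $|u(r)|\le Ce^{-\delta(r-R)}$, where $C,\delta>0$ depend only on the same data.*

*Proof.* Let $\lambda>0$. For small $\varepsilon>0$, the function $\tilde E=E+\varepsilon uu'$ is comparable to $E$. Since $2\rho\le h\le h(1)$,
$$\tilde E'=-(h-\varepsilon)u'^2-\varepsilon huu'-\varepsilon(\lambda u^2+|u|^{p+1})\le-2\delta\tilde E .$$
This proves the decay. Hence $|u|^{p-1}<\frac1{4(r-R)^2}$ for $r\ge R+R_1$, where $R_1\ge1$ depends only on the data. By Lemma 3(a) there is at most one zero in that range. Sturm comparison bounds the number of zeros in $[R,R+R_1]$.

Let $\lambda\le0$ and put $d=\mu^{2/(p-1)}>0$. By Lemma 3(a), $|u|$ reaches $d$ between any two zeros. Suppose that $|u|$ passes from $d/2$ to $d$ and that $u$ has a later zero. During the passage $E\ge\max\{F(d),0\}$. So $E$ drops by at least
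$$D:=2\rho\int_{d/2}^d\sqrt{2\big(\max\{F(d),0\}-F(s)\big)}\,ds>0. \tag{5}$$
Positivity holds because $F(s)/s^2$ is strictly increasing for $s>0$. Thus there are at most $1+\max\{E(R),0\}/D$ zeros. ∎

**Lemma 5.** *Each $u_\alpha$ is either fast or satisfies (2).*

*Proof.* Let $u=u_\alpha$. Since $\int_1^\infty u'^2<\infty$ and $u''$ is bounded, $u'\to0$. Thus $F(u)$ converges. The level sets of $F$ are finite, so $u$ converges, and by (1) its limit is a zero of $F'$. A nonzero limit occurs only if $\lambda<0$, and it gives the first line of (2). If $\lambda>0$, the claim follows from Lemmas 4 and 3(b).

It remains to treat $\lambda\le0$ with $u\to0$. Put $\omega=-u'/u$ for large $r$. If $\omega\ge\sigma$ eventually, then $u$ decays exponentially. In that case $u$ is fast by Lemma 3(b), since $\rho-\mu\le0$.

Otherwise $\omega<\sigma<\rho$ eventually, by Lemma 3(a). By (3), $\omega$ is also bounded below, and
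$$\omega'=(\omega-\rho)^2-\mu^2+o(1).$$
Hence $\omega\to\rho-\mu$. For $\lambda<0$ this contradicts $u\to0$. So $\lambda=0$ and $\omega\to0$.

The function $\xi=\omega|u|^{1-p}$ satisfies
$$\xi'=1-(h-p\omega)\xi,\qquad (|u|^{1-p})'=(p-1)\xi .$$
It follows that $\xi\to\frac1{n-1}$, then that $\omega=O(1/r)$, and then that $\xi=\frac1{n-1}+O(1/r)$. This gives $\omega=\frac1{(p-1)r}+O(r^{-2}\log r)$, and therefore
$$\xi=\frac1{n-1}+\frac p{(n-1)^2(p-1)r}+O(r^{-2}\log r).$$
Integration gives the second line of (2). ∎

This proof does not use subcriticality. It therefore also refines the decay law for supercritical $p$ in [4, Theorem 2.1].

**Lemma 6.** *Let $\bar\alpha>0$.*

*(a) If $u_{\bar\alpha}$ is not fast, then $Z$ is constant near $\bar\alpha$.*

*(b) If $u_{\bar\alpha}$ is fast, then $Z(\bar\alpha)\le Z\le Z(\bar\alpha)+1$ near $\bar\alpha$. If in addition $v_{\bar\alpha}$ is not fast, then $Z$ is not constant on any neighbourhood of $\bar\alpha$.*

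*(c) $Z(\alpha)=0$ for small $\alpha>0$.*

*Proof.* Let $u=u_{\bar\alpha}$. If $u(R)\neq0$, the number of zeros of $u_\alpha$ in $[0,R]$ is constant for $\alpha$ near $\bar\alpha$. If $u$ has a nonzero limit, then $E(R)<0$ for large $R$. This inequality persists for nearby $\alpha$ and excludes zeros beyond $R$.

Now suppose $u\to0$. We claim that for every large $R$, and for $\alpha$ close enough to $\bar\alpha$,
$$u_\alpha(R')=0,\ R'>R\quad\Longrightarrow\quad|u_\alpha|^{p-1}<\mu^2+\frac1{4r^2}\ \text{ on }[R,R']. \tag{6}$$
For $\lambda>0$ this follows from the uniform decay in Lemma 4. For $\lambda\le0$ we may assume that $|u_\alpha(R)|<d/2$ and that the energy of $u_\alpha$ at $R$ is less than $D$. Then (5) prevents $|u_\alpha|$ from reaching $d$ on $[R,R']$.

By (6) and Lemma 3(a), $u_\alpha$ has at most one zero beyond $R$. It has none if $-u_\alpha'/u_\alpha<\sigma$ at $R$. Together with (2) and (4), this proves (a) and the first part of (b).

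Statement (6) also holds for $\alpha$ near $0$. Since $u_\alpha/\alpha\to\varphi$ in $C^1_{\rm loc}$ as $\alpha\to0$, applying (4) to $\varphi$ proves (c).

Finally, suppose that $u$ is fast and $v=v_{\bar\alpha}$ is not. Assume $u>0$ for large $r$; the other sign is symmetric. By Lemma 3(b) and (4), we can choose $R\ge1$ such that
$$u>0\ \text{ and }\ pu^{p-1}<\frac1{4r^2}\ \text{ on }[R,\infty),\qquad v(R)\ne0,\qquad-\frac{v'(R)}{v(R)}<\sigma(R).$$
Take $\alpha$ close to $\bar\alpha$ with $(\alpha-\bar\alpha)v(R)<0$. Then $X=u-u_\alpha$ satisfies $0<X<u$ and $-X'/X<\sigma$ at $R$.

Suppose $u_\alpha>0$ on $[R,\infty)$. As long as $X\ge0$, it solves the equation of Lemma 3 with $0\le g\le pu^{p-1}$. Lemma 3(a) then gives $X\ge cr^{1/2}e^{-\rho r}$ on $[R,\infty)$, which contradicts $X<u$. So $u_\alpha$ has an additional zero. ∎

The core of the paper is the following statement. It is proved in Section 3 under (A) and in Section 4 under (B).

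**Proposition 7.** *Assume (A) or (B), and let $u=u_\alpha$, $v=v_\alpha$. Then $v/u'>0$ at every zero of $u$. If $u$ is fast, then $v$ is not fast.*

## 3. A cooperative system, and case (A)

### 3.1. A general positivity principle

Dots denote derivatives in $t$. Put $\nu=(p+1)/2$, and let $y,z$ solve
$$\ddot y+Vy+|y|^{p-1}y=0,\qquad \ddot z+(V+p|y|^{p-1})z=0 \tag{7}$$
on an interval, where $V=V(t)$ is $C^2$. Let $j>0$ be a $C^2$ weight and put $\theta=\dot j/j$. Define
$$\begin{aligned}
J&=\dot y^2+Vy^2+\nu^{-1}|y|^{p+1}, & G&=\dot Vy^2,\\
P&=\nu\dot y^2+Vy^2+|y|^{p+1}, & H&=G+\theta J,\\
I&=2\dot y\dot z+2(V+|y|^{p-1})yz, & M&=\nu\dot yz-y\dot z .
\end{aligned}$$
Note that $P=\nu J-(\nu-1)Vy^2$. Where $P\neq0$, put
$$\zeta=M/P,\qquad T=I-H\zeta .$$

**Proposition 8.** *Let $1<p\le5$. Suppose that on $[t_0,t_1]$ we have $V\le0$ and $J>0$, that $j\dot V$ is nonincreasing, and that $\sqrt j$ is concave. Then $P>0$. If $\zeta$ and $T$ are positive at $t_0$, they are positive on all of $[t_0,t_1]$.*

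*Proof.* Since $V\le0$, we have $P\ge\nu J>0$. Differentiating with (7) and using $p-\nu=\nu-1$ gives
$$\dot J=G,\qquad \dot P=G-2(\nu-1)Vy\dot y,$$
$$\dot I=2\dot Vyz,\qquad \dot M=(\nu-1)\big(\tfrac12I-2Vyz\big).$$
The definitions also give the algebraic identity $Pz=\frac12yI+\dot yM$. Using it to eliminate $z$, we obtain
$$\dot I=\frac GP\,I+2\dot Vy\dot y\,\zeta,\qquad P\dot\zeta=qI-G\zeta,$$
where
$$q=(\nu-1)\Big(\frac12-\frac{Vy^2}P\Big)=\frac{\nu+1}2-\frac{\nu J}P .$$

Now use $I=T+H\zeta$ and $\dot H=(\ddot V+\theta\dot V)y^2+2\dot Vy\dot y+\dot\theta J$. The result is the linear system
$$\dot\zeta=\frac{qH-G}P\,\zeta+\frac qP\,T,\qquad \dot T=B\zeta+\frac{G-qH}P\,T, \tag{8}$$
with
$$B=\frac{2GH-qH^2}P-(\ddot V+\theta\dot V)y^2-\dot\theta J .$$

We check that the off-diagonal coefficients are nonnegative. First, $V\le0$ gives $q>0$. Next, since $1<\nu\le3$ and $0<J\le P$,
$$2-q=\frac{3-\nu}2+\frac{\nu J}P\ge\frac{3+\nu}2\,\frac JP\ge\frac{2J}P .$$
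Substituting $G=H-\theta J$, we get
$$\frac{2GH-qH^2}P=\frac{(2-q)H^2-2\theta JH}P\ge J\Big(2\frac{H^2}{P^2}-2\theta\frac HP\Big)\ge-\frac{\theta^2}2J .$$
Therefore
$$B\ge-(\ddot V+\theta\dot V)y^2-\Big(\dot\theta+\frac{\theta^2}2\Big)J .$$
The hypotheses on $j$ say exactly that $\ddot V+\theta\dot V\le0$ and $\dot\theta+\theta^2/2\le0$. So $B\ge0$.

Removing the diagonal terms of (8) by integrating factors now shows that $\zeta$ and $T$ stay positive. ∎

### 3.2. The change of variables

Write $S=\sinh r$ and $\gamma=\rho-\frac\beta2=\frac{2\beta}{p-1}$. Set
$$t=\int_0^r\frac{ds}{\sinh^\beta s}\in(0,L),\qquad y=S^\gamma u,\qquad z=S^\gamma v. \tag{9}$$
For all $n\ge2$ and all $\lambda$, direct substitution gives (7) with
$$V=-aS^{2\beta-2}-bS^{2\beta},\qquad a=\frac{(n-2)^2-(1-\beta)^2}4,\qquad b=\lambda_*-\lambda. \tag{10}$$

Now assume (A). Then $p<5$, $a>0$ and $b\ge0$, so $V<0$. Moreover,
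$$\dot V=2S^{3\beta-3}\cosh r\,\big[(1-\beta)a-\beta bS^2\big]. \tag{11}$$
Choose the weight $j=S^{1-\beta}/\cosh r$. Then
$$j\dot V=2(1-\beta)aS^{2\beta-2}-2\beta bS^{2\beta}$$
is decreasing. Also $\theta=S^\beta[(1-\beta)\coth r-\tanh r]$, and
$$\dot\theta+\frac{\theta^2}2=-\frac{S^{2\beta}}2\Big[\beta^2+\frac{(1-\beta)^2}{S^2}+\frac3{\cosh^2r}\Big]<0 .$$
So $V$ and $j$ satisfy the hypotheses of Proposition 8 on all of $(0,L)$.

### 3.3. Proof of Proposition 7 under (A)

We compute the signs of $J,\zeta,T$ near the ends of $(0,L)$.

- At the left end put $x=t\sim r^{1-\beta}/(1-\beta)$ and $m=\gamma/(1-\beta)$. Then $m(m-1)=a/(1-\beta)^2$.
- At the right end, assuming that $u$ is fast, put $x=t-L\sim-S^{-\beta}/\beta$ and $m=\frac12+\frac\mu\beta$. Then $m(m-1)=b/\beta^2$.

In both cases $m>0$. By (9)–(11) and Lemma 3(b), as $x\to0$,
$$y\to0,\qquad \frac{x\dot y}y\to m,\qquad x^2V\to-m(m-1),\qquad x^3\dot V\to2m(m-1),\qquad x\theta\to1 .$$
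With $m_1=(\nu-1)m+1$, it follows that
$$\frac{x^2J}{y^2}\to m,\qquad \frac{x^2P}{y^2}\to mm_1,\qquad \frac{x^3H}{y^2}\to m(2m-1). \tag{12}$$

At the left end, $x\dot z/z\to m$ and $z/y\to c:=1/\alpha$. If $u$ and $v$ are both fast, the same limits hold at the right end with some $c\ne0$. In either case $I\sim2cm\,y^2/x^2$ and $M\sim c(\nu-1)m\,y^2/x$. Hence
$$\zeta\sim\frac{c(\nu-1)}{m_1}\,x,\qquad T\sim\frac{cm(\nu+1)}{m_1}\,\frac{y^2}{x^2}. \tag{13}$$
In particular, $J$, $\zeta$ and $T$ are positive near $t=0$.

By (11) and $\dot J=\dot Vy^2$, the function $J$ first increases and then, possibly, decreases. So $J(t_1)>0$ implies $J>0$ on $(0,t_1]$. Proposition 8 then gives $\zeta,T>0$ on $(0,t_1]$.

At a zero of $u$ we have $J=\dot y^2>0$. Therefore, at that point,
$$0<\zeta=\frac z{\dot y}=S^{-\beta}\frac v{u'}.$$

If $u$ is fast, then $J>0$ near $L$ by (12), so $\zeta T>0$ on $(0,L)$. If $v$ were also fast, (13) would give $\zeta T<0$ near $L$, since $x<0$ there. So $v$ is not fast. ∎

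*Remark.* For $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\ge3$, replace $\sinh r$ by $r$ in (9). Then $V=-ar^{2\beta-2}-r^{2\beta}$, and the weight $j=t$ is admissible. The same argument gives a short proof of the monotonicity of all zeros in Tang's setting [10].

## 4. Case (B)

Assume (B). Let $w=S^{n-1}$, let $\varphi$ be as in Section 2, and put
$$\psi=\varphi\int_r^\infty\frac{ds}{w\varphi^2},\qquad \omega_1=-\frac{\varphi'}\varphi,\qquad\omega_2=-\frac{\psi'}\psi,\qquad A=w\varphi\psi=\frac1{\omega_2-\omega_1}.$$
By Lemma 3(b), the integral converges and $\psi$ is a fast solution of the same linear equation as $\varphi$. Define
$$\chi=2A'-\frac{p-1}2\,\frac{\omega_2+\omega_1}{\omega_2-\omega_1}.$$

**Lemma 9.** *Under (B), $\chi'<0$ on $(0,\infty)$.*

*Proof.* Since $(w\varphi')'=-\lambda w\varphi\le0$, we have $0\le\omega_1<\omega_2$. Both functions solve (3) with $g=0$. Hence
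$$\omega_i''=(2\omega_i-h)\omega_i'-h'\omega_i,\qquad\text{where } h'<0. \tag{14}$$
If $\lambda=0$, then $\omega_1\equiv0$. If $\lambda>0$, then $\omega_1'(0)=\lambda/n>0$, and (14) gives $\omega_1'>0$ everywhere. In both cases the asymptotics of $\varphi$ give $\omega_1\le\rho-\mu$.

Suppose $\omega_2'\ge0$ at some point. By (14), $\omega_2'>0$ from then on. So $f=\rho+\mu-\omega_2$ is eventually positive, and it decays exponentially by Lemma 3(b). But (3) gives $f'\ge2\mu f-f^2\ge-f^2$. Thus $(1/f)'\le1$, a contradiction. Hence $\omega_2'<0$ and $\omega_2>\rho+\mu$.

It follows that $(\omega_2+\omega_1)/(\omega_2-\omega_1)$ has nonnegative derivative, and positive derivative if $\lambda>0$. It remains to show that $A''\le0$, with strict inequality if $\lambda=0$.

For $n=3$ we have $A=(1-e^{-2\mu r})/(2\mu)$ if $\mu>0$, and $A=r$ if $\mu=0$. The claim is then clear.

For $n=2$, use $A'=A(h-\omega_1-\omega_2)$, $h^2+h'=1$ and $h>1$. They give
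$$\frac{A''}A=1-2\lambda-h(\omega_1+\omega_2)+2\omega_1\omega_2<2\mu^2-2\big(\tfrac12-\omega_1\big)\big(\omega_2-\tfrac12\big)\le0. \qquad ∎$$

*Proof of Proposition 7 under (B).* Define the Pohozaev function
$$\mathcal P=wA\Big[(u'+\omega_1u)(u'+\omega_2u)+\frac2{p+1}|u|^{p+1}\Big].$$
We have $[w\varphi(u'+\omega_1u)]'=-w\varphi|u|^{p-1}u$, and the same identity holds with $\psi,\omega_2$ in place of $\varphi,\omega_1$. Together with $(wA)'=wA(2h-\omega_1-\omega_2)$, this gives
$$\mathcal P'=\frac2{p+1}\,\chi w|u|^{p+1}. \tag{15}$$

Put
$$Q=\tfrac12\partial_\alpha\mathcal P,\qquad W=w(u'v-uv'),\qquad\mathcal T=Q-\frac{\chi W}{p-1}.$$
Similar combinations appear in [1, 10]. We have
$$Q'=\chi w|u|^{p-1}uv,\qquad W'=(p-1)w|u|^{p-1}uv,\qquad\mathcal T'=-\frac{\chi'W}{p-1}. \tag{16}$$

As $r\to0$, $A=O(r|\log r|)$, $A\omega_2=1+A\omega_1$ is bounded, $\chi=O(|\log r|)$ and $W=O(r^n)$. So $\mathcal P$, $Q$ and $\mathcal T$ tend to $0$. By (16), $W>0$ for small $r$.

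As $r\to\infty$, $A$ and $\chi$ are $O(r)$. If $u$ is fast, Lemma 3(b) gives $u'+\omega_2u=O(e^{-(\rho+\delta)r})$, so $\mathcal P\to0$. If $v$ is fast too, then in the same way $Q$ and $W$ decay exponentially, so $\mathcal T\to0$.

Let $\mathcal I=(0,R]$, where $R$ is a zero of $u$, or let $\mathcal I=(0,\infty)$ if $u$ is fast. By (15) and Lemma 9, $\mathcal P$ is strictly monotone, or strictly increasing and then strictly decreasing. We have $\mathcal P(0+)=0$, and either $\mathcal P(R)>0$ or $\mathcal P(\infty)=0$. Hence $\mathcal P>0$ on $\mathcal I$.

Suppose that $W$ has a first zero $r_*\in\mathcal I$. Then $(v,v')=c(u,u')$ at $r_*$ for some $c$. By (16), at that point
$$0<\mathcal T=Q=c\Big(\mathcal P+\frac{p-1}{p+1}\,wA|u|^{p+1}\Big).$$
So $c>0$, and $uv>0$ on a punctured neighbourhood of $r_*$, even if $u(r_*)=0$. Then $W'>0$ there, which is impossible at a first zero of $W$.

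Thus $W>0$ on $\mathcal I$. At a zero of $u$ this says $v/u'>0$. If $u$ is fast, then $\mathcal T$ is positive and increasing on $(0,\infty)$. It cannot tend to $0$, so $v$ is not fast. ∎

*Remark.* With unknown $u/\psi$ and variable $\varphi/\psi$, monotonicity of $\chi$ corresponds to Yanagida's condition [11]. This condition cannot replace Proposition 8. For example, if $n\ge5$ and $\lambda=n(n-2)/4$, then $(n-2)A=S(1-\tanh^{n-2}\frac r2)$. In that case $\chi=\frac{(p+3)(1-\beta)}{2(n-2)}\cosh r+O(r^{n-2})$, which fails to be nonincreasing near $0$.

## 5. Proof of Theorem 2

We use (9) and (10), which do not require (A) or (B). Let $\Lambda=\alpha^\kappa$ and
$$Y_\Lambda(\tau)=\Lambda^{-2/(p-1)}y(\tau/\Lambda),\qquad0<\tau<\Lambda L .$$
Dots now denote derivatives in $\tau$. By (10),
$$\ddot Y_\Lambda+V_\Lambda Y_\Lambda+|Y_\Lambda|^{p-1}Y_\Lambda=0,\qquad|V_\Lambda(\tau)|\le\frac C{\min\{\tau,\Lambda L-\tau\}^2}, \tag{17}$$
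with $C$ independent of $\Lambda$.

By continuous dependence, $\alpha^{-1}u_\alpha(\alpha^{-(p-1)/2}s)\to\mathcal U(s)$ in $C^1_{\rm loc}[0,\infty)$ as $\alpha\to\infty$. Hence $Y_\Lambda\to Y_\infty$ in $C^1_{\rm loc}(0,\infty)$, where
$$Y_\infty(\tau)=s^\gamma\,\mathcal U(s),\qquad\tau=\frac{s^{1-\beta}}{1-\beta}.$$
The function $Y_\infty$ solves the equation in (17) with $V_\infty=-a(1-\beta)^{-2}\tau^{-2}$.

For $\Lambda\le\infty$ put
$$\mathcal E_\Lambda=\dot Y_\Lambda^2+\frac2{p+1}|Y_\Lambda|^{p+1}>0,\qquad\mathcal A_\Lambda=\mathcal E_\Lambda^{\frac12-\frac1{p+1}} .$$
Since $\dot{\mathcal E}_\Lambda=-2V_\Lambda Y_\Lambda\dot Y_\Lambda$, we have
$$|\dot{\mathcal A}_\Lambda|\le C|V_\Lambda|. \tag{18}$$
So $\mathcal A_\infty(\tau)=\mathcal A_*+O(1/\tau)$ as $\tau\to\infty$, for some $\mathcal A_*\ge0$.

**Step 1: $\mathcal A_*>0$.** Suppose not. Then $|Y_\infty|+\tau|\dot Y_\infty|=O(\tau^{-2/(p-1)})$, and hence $|\mathcal U|+s|\mathcal U'|=O(s^{-2/(p-1)})$. Consider
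$$\Pi=s^n\Big(\mathcal U'^2+\frac2{p+1}|\mathcal U|^{p+1}\Big)+(n-2)s^{n-1}\mathcal U\,\mathcal U' .$$
Then $\Pi=O(s^{n-2-4/(p-1)})$, which tends to $0$ by subcriticality. But $\Pi(0)=0$, and
$$\Pi'=\Big(\frac{2n}{p+1}-(n-2)\Big)s^{n-1}|\mathcal U|^{p+1}$$
has a positive coefficient. This is a contradiction.

**Step 2: zeros in the middle region.** For the equation $\ddot Y+|Y|^{p-1}Y=0$, the level set $\mathcal A=\mathcal A_*$ is a single periodic orbit. Its zeros are simple and equally spaced. Call the spacing $\ell$.

Fix $\varepsilon\in(0,\ell)$. By (17), (18) and convergence at $\tau=K$, on $[K,\Lambda L-K]$ we have
$$|\mathcal A_\Lambda-\mathcal A_*|\le C/K+o(1)\quad(\Lambda\to\infty),\qquad|V_\Lambda|\le C/K^2 .$$
Take $K$ large, and then $\Lambda$ large. Continuous dependence, which is uniform along the compact periodic orbit, gives two facts on this interval:

- every subinterval of length $2\ell$ contains a zero of $Y_\Lambda$;
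- consecutive zeros are at distance between $\ell-\varepsilon$ and $\ell+\varepsilon$.

The same holds for $Y_\infty$ on $[K,\infty)$. As $\varepsilon$ is arbitrary, $s_k^{1-\beta}/(1-\beta)\sim\ell k$. This is the first assertion of the theorem.

**Step 3: zeros near the ends.** Keep $K$ fixed. The number of zeros of $Y_\Lambda$ in $(0,K]$ stays bounded as $\Lambda\to\infty$, by the $C^1$ convergence to $\mathcal U$.

Let $R_\Lambda$ be the radius corresponding to $\tau=\Lambda L-K$. Then $R_\Lambda\to\infty$ and $\Lambda\sinh^{-\beta}R_\Lambda\to\beta K$. The formulas
$$u=(\Lambda S^{-\beta})^{\frac2{p-1}}Y_\Lambda,\qquad u'=-\gamma u\coth r+(\Lambda S^{-\beta})^{\frac{p+1}{p-1}}\dot Y_\Lambda$$
and Step 2 show that $|u_\alpha|+|u_\alpha'|$ stays bounded at $R_\Lambda$. By Lemma 4, the number of zeros beyond $R_\Lambda$ stays bounded.

Combining Steps 2 and 3,
$$\frac{\Lambda L}{\ell+\varepsilon}-O(1)\le Z(\alpha)\le\frac{\Lambda L}{\ell-\varepsilon}+O(1).$$
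Thus $Z(\alpha)\sim L\alpha^\kappa/\ell$. The formula for $\alpha_k$ follows from $Z(\alpha_k)=k$, which is proved next. ∎

## 6. Proof of Theorem 1

For $k\ge0$, the set $\Omega_k=\{\alpha>0:Z(\alpha)\ge k+1\}$ is open. It is nonempty because $Z(\alpha)\to\infty$ by Section 5. On $\Omega_k$, the implicit function theorem and Proposition 7 give
$$\frac{dr_{k+1}}{d\alpha}=-\frac{v_\alpha(r_{k+1})}{u_\alpha'(r_{k+1})}<0 .$$

Suppose that $\alpha\to\bar\alpha>0$ within $\Omega_k$ and that $r_{k+1}(\alpha)$ stays bounded. Then $\bar\alpha\in\Omega_k$, because the zeros of $u_{\bar\alpha}$ are simple. Since $r_{k+1}$ is decreasing, no component of $\Omega_k$ can have a finite right endpoint.

Hence $\Omega_k=(\alpha_k,\infty)$, and $\alpha_k>0$ by Lemma 6(c). The same observation shows that $r_{k+1}\to\infty$ as $\alpha\downarrow\alpha_k$. The convergence to $\mathcal U$ gives $r_{k+1}\sim s_{k+1}\alpha^{-(p-1)/2}\to0$ as $\alpha\to\infty$. This proves assertion 4.

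The sequence $(\alpha_k)$ is nondecreasing. It tends to infinity because $Z$ is finite by Lemma 4. We have $Z(\alpha_k)\le k$, while $Z\ge k+1$ to the right of $\alpha_k$. By Lemma 6(a), $u_{\alpha_k}$ is fast. By Lemma 6(b), $Z(\alpha_k)=k$. So the sequence is strictly increasing, and assertion 1 follows.

On $(\alpha_{k-1},\alpha_k)$ the function $Z$ is constant. By Proposition 7 and Lemma 6(b), no solution $u_\alpha$ with $\alpha$ in this interval is fast. Together with the nondegeneracy in Proposition 7, this proves assertion 2. Assertion 3 now follows from Lemma 5. ∎
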